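# $\aleph_n$-free abelian groups with trivial dual, from one system of linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that for every $k<\omega$ there is an $\aleph_{k+1}$-free abelian group of cardinality $\beth_{k+1}$ with no non-zero homomorphism to $\mathbb Z$. The group is the additive group of a polynomial ring over $\mathbb Z$ modulo an explicit system of linear equations. Small subsystems can be solved by substitution, and this gives the freeness. A non-zero homomorphism to $\mathbb Z$ would give a solution with bounded denominators, which a diagonal argument excludes.

## Annotated Content

**§0 Introduction**

**§1 Constructing an $\aleph_{k+1}$-free system of equations**

[We write down the system $E$ and prove that its subsystems of cardinality $\le\aleph_k$ are triangular.]

**§2 The diagonal argument**

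[We prove that $E$ has no rational solution with bounded denominators.]

**§3 Constructing abelian groups from systems of equations**

[These two properties make $\mathbb Z[V]/(E)$ an $\aleph_{k+1}$-free group with trivial dual. The theorem is 3.3.]

**§4 Appendix: saving in the cardinality**

[A variant of §2 replaces $\beth_{k+1}$ by $\beth_k(\aleph_1)$. This is not needed for the theorem.]

## §0 Introduction

An abelian group is *$\theta$-free* if all its subgroups of cardinality $<\theta$ are free. For which $\theta$ does ZFC provide a $\theta$-free group $G\neq0$ with $\operatorname{Hom}(G,\mathbb Z)=\{0\}$? The case $\theta=\aleph_1$ is classical; see [EM02]. Shelah [Sh883, 3.5] obtained such a group of cardinality $\beth_{k+1}$ for each $\theta=\aleph_{k+1}$, using a $(k+1)$-dimensional black box. Göbel and Shelah [GS09] simplified the black box and extended the result to modules. A condensed account of the method is in Dugas, Herden and Shelah [DHS20, §3]. Larger $\theta$ are treated in [Sh1028]. Here we reprove the theorem of [Sh883], in ZFC and with the same cardinality.

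In the existing method, each element on which a homomorphism might be non-zero receives equations of its own, in which it appears as a correction term. The black box has to take this element into account, and coefficients have to be chosen to defeat each prediction. Above all, the corrections interfere with freeness. The freeness lemma is therefore proved relative to a function recording them, using auxiliary sets of coordinates and closed filtrations; see [Sh883, 3.1–3.4] and [DHS20, §3.2].

We avoid this by making the group a ring. If $h(g)\ne0$, then $r\mapsto h(gr)$ is non-zero at $1$, so $1$ is the only element that needs equations. The correction terms become integer constants. The combinatorics of freeness reduces to the classical induction of Kuratowski and Sierpiński, and the algebra of freeness to the elimination of unknowns. Moreover, rounding lets one explicit choice of constants work for every value of $h(g)$. So no coefficients remain to be chosen, and no coding, completions or purity arguments are used.

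Several ingredients are borrowed. The product of trees and the shape of the equations are from [Sh883], and the recursion in 2.1 is the idea behind its black box. Subtracting predicted values in the equations is done in [DHS20, §4], to make an Ext group non-zero. Claim 1.4 is a form of the argument of [Ku51] and [Si51]. The ring defined by a linear system is a forcing algebra in the sense of Hochster [Ho94], and the passage from $h$ to $r\mapsto h(gr)$ is familiar from his solid algebras. Šaroch [Ša18] goes in the opposite direction to ours, from groups with trivial dual to incompactness for linear systems.

The only result we quote is the following standard one.

**0.1 Theorem.** Subgroups of free abelian groups are free.

## §1 Constructing an $\aleph_{k+1}$-free system of equations

**1.1 Definition.** 1) A *system* in a set $V$ of unknowns is a set of polynomials of degree $\le1$ in $\mathbb Z[V]$. We write its members as equations.

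2) A system is *triangular* if it can be well ordered so that each equation has a *pivot*: an unknown which has coefficient $\pm1$ in that equation and occurs in no earlier one.

Clearly a subset of a triangular system is triangular. Fix $k<\omega$.

**1.2 Definition.** 1) By recursion on $m\le k$, let $S_m$ be the set of all functions from $T_0\times\dots\times T_{m-1}$ to $\mathbb Z$, and let $T_m={}^\omega S_m$. For $m=0$ this means $S_0=\mathbb Z$.

2) Let $\Lambda=T_0\times\dots\times T_k$. For $\bar\eta=\langle\eta_0,\dots,\eta_k\rangle\in\Lambda$, $m\le k$ and $n<\omega$, put
$$\bar\eta\upharpoonleft\langle m,n\rangle=\langle\eta_0,\dots,\eta_{m-1},\ \eta_m{\restriction}n,\ \eta_{m+1},\dots,\eta_k\rangle .$$

Exactly one term of this tuple is a finite sequence, so the tuple determines $m$ and $n$. By induction $|T_m|=\beth_{m+1}$, hence $|\Lambda|=\beth_{k+1}$.

**1.3 Definition.** Take an unknown $y_{\bar\eta,n}$ for each $(\bar\eta,n)\in\Lambda\times\omega$, and an unknown $x_{\bar\nu}$ for each tuple $\bar\nu$ of the form $\bar\eta\upharpoonleft\langle m,n\rangle$. The system $E$ consists of the equations
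$$\boxtimes_{\bar\eta,n}\qquad (n+1)\,y_{\bar\eta,n+1}-y_{\bar\eta,n}=\sum_{m\le k}\Bigl(x_{\bar\eta\upharpoonleft\langle m,n\rangle}-\eta_m(n)(\eta_0,\dots,\eta_{m-1})\Bigr)$$
for $\bar\eta\in\Lambda$ and $n<\omega$. Note that $\eta_m(n)\in S_m$, so $\eta_m(n)(\eta_0,\dots,\eta_{m-1})$ is an integer.

**1.4 Claim.** Let $j<\omega$ and let $\Omega$ be a set of at most $\aleph_j$ tuples of length $j+1$. Then $\Omega$ has a well ordering such that for every $\bar\eta\in\Omega$ there is $m\le j$ for which only finitely many predecessors of $\bar\eta$ agree with $\bar\eta$ outside place $m$.

*Proof.* We use induction on $j$. For $j=0$, order $\Omega$ in type $\le\omega$.

Let $j>0$. Call the pairs $(\ell,\eta_\ell)$ the *entries* of $\bar\eta$. List the entries of all members of $\Omega$ without repetition, in type $\le\omega_j$. Let $\Omega_\alpha$ be the set of tuples in $\Omega$ whose latest entry in this list is the $\alpha$-th one, say $(\ell,\rho)$.

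These tuples use only entries of index $\le\alpha$, so $|\Omega_\alpha|\le\aleph_{j-1}$, and they all have $\rho$ in place $\ell$. Delete that place and apply the induction hypothesis. This gives a well ordering of $\Omega_\alpha$ with the required property, in which every $\bar\eta$ has a witness $m\ne\ell$.

Now order $\Omega$ by putting $\Omega_\beta$ before $\Omega_\alpha$ when $\beta<\alpha$. A tuple agreeing with $\bar\eta\in\Omega_\alpha$ outside its witness $m$ has the entry $(\ell,\rho)$, so it lies in no earlier $\Omega_\beta$. Hence $m$ is still a witness. $\square_{1.4}$

**1.5 Claim.** Every subset of $E$ of cardinality $\le\aleph_k$ is triangular.

*Proof.* It suffices to treat $\{\boxtimes_{\bar\eta,n}:\bar\eta\in\Omega,\ n<\omega\}$, where $\Omega\subseteq\Lambda$ and $|\Omega|\le\aleph_k$. Well order $\Omega$ by 1.4.

Let $\bar\eta\in\Omega$ have witness $m$. Each of the finitely many predecessors $\bar\nu$ that agree with $\bar\eta$ outside place $m$ has $\nu_m\ne\eta_m$. Choose $N$ such that $\nu_m{\restriction}N\ne\eta_m{\restriction}N$ for all of them. Then

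$(*)$ for $n\ge N$, the unknown $x_{\bar\eta\upharpoonleft\langle m,n\rangle}$ occurs in no equation belonging to a predecessor of $\bar\eta$.

Arrange the equations in blocks according to the order of $\Omega$. Within the block of $\bar\eta$, take $\boxtimes_{\bar\eta,n}$ in the order
$$n=N-1,\ N-2,\ \dots,\ 0,\ N,\ N+1,\ \dots$$
For $n<N$, the unknown $y_{\bar\eta,n}$ is a pivot of $\boxtimes_{\bar\eta,n}$: its only other occurrence, when $n>0$, is in $\boxtimes_{\bar\eta,n-1}$, which comes later. For $n\ge N$, the unknown $x_{\bar\eta\upharpoonleft\langle m,n\rangle}$ is a pivot of $\boxtimes_{\bar\eta,n}$: it occurs in no other equation of this block, and by $(*)$ in no earlier block. $\square_{1.5}$

## §2 The diagonal argument

**2.1 Claim.** For no integer $t\ge1$ does $E$ have a solution in $\frac1t\mathbb Z$.

*Proof.* Suppose $s$ is such a solution. Write $[r]$ for the largest integer strictly below $r$, so that $0<r-[r]\le1$.

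We choose $\eta_k,\eta_{k-1},\dots,\eta_0$ in this order. Given $\eta_{m+1},\dots,\eta_k$, define $\eta_m(n)\in S_m$ by recursion on $n$:
$$\eta_m(n)(\nu_0,\dots,\nu_{m-1})=\bigl[\,s\bigl(x_{\langle\nu_0,\dots,\nu_{m-1},\ \eta_m\restriction n,\ \eta_{m+1},\dots,\eta_k\rangle}\bigr)\bigr]$$
for all $\langle\nu_0,\dots,\nu_{m-1}\rangle\in T_0\times\dots\times T_{m-1}$.

For the resulting $\bar\eta\in\Lambda$, each of the $k+1$ summands on the right of $\boxtimes_{\bar\eta,n}$ takes a value in $(0,1]$ under $s$. So the numbers $u_n=s(y_{\bar\eta,n})$ satisfy
$$0<(n+1)u_{n+1}-u_n\le k+1\qquad(n<\omega).$$
Let $M=\max\{|u_1|,k+1\}$. By induction on $n\ge1$ we get $|u_{n+1}|\le 2M/(n+1)\le M$. Thus $u_n\to0$. As $u_n\in\frac1t\mathbb Z$, it follows that $u_n=0$ for all large $n$. This contradicts the strict inequality above. $\square_{2.1}$

## §3 Constructing abelian groups from systems of equations

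For a system $D$ in the unknowns $V$, let $(D)$ be the ideal it generates in $\mathbb Z[V]$. Throughout, Hom refers to homomorphisms of additive groups.

**3.1 Claim.** If $D$ is triangular, then $\mathbb Z[V]/(D)$ is a polynomial ring over $\mathbb Z$. In particular, its additive group is free and non-zero.

*Proof.* Fix the well ordering and one pivot for each equation. Let $W$ be the set of the remaining unknowns. No equation contains the pivot of a later one. So each equation can be written as $v=f$, where $v$ is its pivot and $f$ involves only members of $W$ and earlier pivots.

Define a ring homomorphism $\varphi:\mathbb Z[V]\to\mathbb Z[W]$ by letting it fix $W$ and setting $\varphi(v)=\varphi(f)$, by recursion along $D$. It is onto and vanishes on $D$. By induction along $D$, we have $v-\varphi(v)\in(D)$ for every pivot $v$. Hence $p-\varphi(p)\in(D)$ for every polynomial $p$, and so $\ker\varphi=(D)$. The monomials form a basis of the additive group of $\mathbb Z[W]$. $\square_{3.1}$

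**3.2 Claim.** Let $D$ be a system in the unknowns $V$, and let $R=\mathbb Z[V]/(D)$.

1) If every subset of $D$ of cardinality $\le\aleph_k$ is triangular, then $R$ is non-zero and its additive group is $\aleph_{k+1}$-free.

2) If $D$ has no solution in $\frac1t\mathbb Z$ for any integer $t\ge1$, then $\operatorname{Hom}(R,\mathbb Z)=\{0\}$.

*Proof.* 1) Each member of $(D)$ lies in the ideal generated by a finite subset of $D$. So $1\notin(D)$ by 3.1.

Let $H$ be a subgroup of $R$ with $|H|\le\aleph_k$. Choose a subgroup $H'$ of $\mathbb Z[V]$ that maps onto $H$ and has $|H'|\le\aleph_k$. There is $D'\subseteq D$ with $|D'|\le\aleph_k$ and $H'\cap(D)=H'\cap(D')$. Then $H\cong H'/(H'\cap(D'))$ embeds in $\mathbb Z[V]/(D')$. By 3.1 and 0.1, $H$ is free.

2) Suppose $h\in\operatorname{Hom}(R,\mathbb Z)$ is non-zero, and pick $g\in R$ with $t=h(g)>0$. The map
$$s:R\to\tfrac1t\mathbb Z,\qquad s(r)=h(gr)/t,$$
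is additive, and $s(1)=1$. Each member $a+\sum a_vv$ of $D$ is zero in $R$. Applying $s$ gives $a+\sum a_v\,s(v+(D))=0$. So $v\mapsto s(v+(D))$ is a solution of $D$ in $\frac1t\mathbb Z$, a contradiction. $\square_{3.2}$

**3.3 Conclusion.** For every $k<\omega$ there is an $\aleph_{k+1}$-free abelian group $G$ of cardinality $\beth_{k+1}$ with $\operatorname{Hom}(G,\mathbb Z)=\{0\}$.

*Proof.* Let $V$ consist of the unknowns of 1.3 together with $\beth_{k+1}$ further unknowns that occur in no equation. Let $G$ be the additive group of $\mathbb Z[V]/(E)$. By 1.5 and 3.2(1), $G$ is non-zero and $\aleph_{k+1}$-free. By 2.1 and 3.2(2), $\operatorname{Hom}(G,\mathbb Z)=\{0\}$.

Since $|V|=\beth_{k+1}$, we have $|G|\le\beth_{k+1}$. Equality holds because $\mathbb Z[V]/(E)$ is a polynomial ring in the further unknowns over a non-zero ring. $\square_{3.3}$

**3.4 Remark.** The pure closure of a non-zero element of $G$ is countable of rank one, hence infinite cyclic. It is not a direct summand, since $G$ has trivial dual. This recovers [Sh883, 2.2] as well.

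## §4 Appendix: saving in the cardinality

Let $\beth_0(\aleph_1)=\aleph_1$ and $\beth_{m+1}(\aleph_1)=2^{\beth_m(\aleph_1)}$, so that $\beth_k(\aleph_1)\le\beth_{k+1}$. The possibility of saving by starting the induction at $\aleph_1$ is mentioned in [Sh883, 2.4(2)]. For $k=0$ the following result is known; see [Ed89].

**4.1 Claim.** Conclusion 3.3 holds with $\beth_k(\aleph_1)$ in place of $\beth_{k+1}$.

*Proof.* In 1.2, let $T_0$ instead be any subset of ${}^\omega\{0,k+1\}$ of cardinality $\aleph_1$. Define $T_1,\dots,T_k$ and $E$ from it as before. Now $|\Lambda|=\beth_k(\aleph_1)$. The proofs of 1.5 and 3.3 apply as they stand, with $\beth_k(\aleph_1)$ further unknowns, so only 2.1 needs a new proof.

Let $s$ be a solution in $\frac1t\mathbb Z$, and choose $\eta_k,\dots,\eta_1$ as in 2.1. For $\rho\in T_0$ put $u_{\rho,n}=s(y_{\langle\rho,\eta_1,\dots,\eta_k\rangle,n})$. Then
$$(n+1)u_{\rho,n+1}-u_{\rho,n}=s(x_{\langle\rho\restriction n,\eta_1,\dots,\eta_k\rangle})-\rho(n)+d_{\rho,n},\qquad 0\le d_{\rho,n}\le k .$$
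Let $N=(2k+1)t$. The pair $(\rho{\restriction}N,\,u_{\rho,N})$ takes only countably many values, so it is the same for some $\rho\ne\sigma$ in $T_0$. Let $p\ge N$ be the first place where $\rho$ and $\sigma$ differ, and put $w_n=u_{\rho,n}-u_{\sigma,n}$. For $N\le n\le p$, subtraction gives
$$(n+1)w_{n+1}-w_n=\sigma(n)-\rho(n)+d_{\rho,n}-d_{\sigma,n}.$$
The right side has absolute value at most $2k+1$. So $w_n=0$ implies $|w_{n+1}|<1/t$, that is, $w_{n+1}=0$. As $w_N=0$, we get $w_p=w_{p+1}=0$. Therefore
$$k+1=|\sigma(p)-\rho(p)|=|d_{\rho,p}-d_{\sigma,p}|\le k,$$
a contradiction. $\square_{4.1}$

## References

[DHS20] M. Dugas, D. Herden and S. Shelah, *$\aleph_k$-free cogenerators*, Rend. Sem. Mat. Univ. Padova 144 (2020), 87–104; arXiv:1909.00595.

[Ed89] K. Eda, *Cardinality restrictions on preradicals*, in: Abelian Group Theory, Contemp. Math. 87, Amer. Math. Soc., 1989.

[EM02] P. C. Eklof and A. H. Mekler, *Almost Free Modules: Set-theoretic Methods*, revised edition, North-Holland, 2002.

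[GS09] R. Göbel and S. Shelah, *$\aleph_n$-free modules with trivial duals*, Results Math. 54 (2009), 53–64.

[Ho94] M. Hochster, *Solid closure*, Contemp. Math. 159, Amer. Math. Soc., 1994, 103–172.

[Ku51] K. Kuratowski, *Sur une caractérisation des alephs*, Fund. Math. 38 (1951), 14–17.

[Ša18] J. Šaroch, *On the nontrivial solvability of systems of homogeneous linear equations over $\mathbb Z$ in ZFC*, arXiv:1812.06958.

[Sh883] S. Shelah, *$\aleph_n$-free abelian group with no non-zero homomorphism to $\mathbb Z$*, arXiv:math/0609634. Statement numbers refer to the version of September 2006.

[Sh1028] S. Shelah, *Quite free complicated abelian groups, pcf and black boxes*, arXiv:1404.2775.

[Si51] W. Sierpiński, *Sur quelques propositions concernant la puissance du continu*, Fund. Math. 38 (1951), 1–13.
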